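\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\CR}{\mathscr{R}}
\newcommand{\CM}{\mathscr{M}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\Bd}{\mathbf{d}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\qc}{\chi_{\mathrm{q}}}

\allowdisplaybreaks

\begin{document}
\title{A short proof of Baxter's relations for Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Zhang's three-term Baxter relations for the asymptotic modules of a Yangian. It is uniform in the Lie algebra, and works directly from the defining relations and the triangular shape of the coproduct. The relations come from applying one irreducibility criterion to two factorizations of the same highest $\ell$-weight. At the long node of type $G_2$ the original statement has counterexamples, and we determine all of them.
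\end{abstract}
\maketitle

\section*{Introduction}

Let $\Glie$ be a complex simple Lie algebra of finite dimension, with Cartan matrix $(c_{ij})_{i,j\in I}$, and let $Y_{\hbar}(\Glie)$ be its Yangian. In \cite{Z}, H.~Zhang studied a monoidal category $\BGG$ of $Y_{\hbar}(\Glie)$-modules. It contains the {\it asymptotic modules} $\SL(\frac{\Psi_{i,y}}{\Psi_{i,x}})$, which interpolate the Kirillov--Reshetikhin (KR) modules in a complex parameter $y$.

The model case is $\Glie=\mathfrak{sl}_2$. There the asymptotic modules restrict to dual Verma modules, and a two-dimensional module $\BC^2_x$ satisfies
$$ [\BC_x^2]\,[\SL(\tfrac{\Psi_{1,x}}{\Psi_{1,y}})] = [\SL(\tfrac{\Psi_{1,x+1}}{\Psi_{1,y}})] + [\SL(\tfrac{\Psi_{1,x-1}}{\Psi_{1,y}})] $$
in the Grothendieck ring $K_0(\BGG)$. This is the shape of Baxter's TQ relation \cite{Baxter}, the source of the Bethe Ansatz equations; see \cite{FH,HL,FJMM} for quantum affine algebras. The main result of \cite{Z}, Theorem 19 there, is the following {\bf three-term} identity for arbitrary $\Glie$, asserted for $i\in I$ and $k,x,y\in\BC$ with $k\notin\frac12\BZ$:
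\begin{multline} \label{equ: TQ}
\qquad [\CM_{k,x}^{(i)}]\, [\SL(\frac{\Psi_{i,x}}{\Psi_{i,y}})] =  [\SL(\frac{\Psi_{i,x+d_i}}{\Psi_{i,y}})] \prod_{j: c_{ij} < 0} [\SL(\frac{\Psi_{j,x+d_{ij}}}{\Psi_{j,x+d_{ij}-kd_i}})]  \\
 +  [\SL(\frac{\Psi_{i,x-d_i}}{\Psi_{i,y}})] \prod_{j: c_{ij} < 0} [\SL(\frac{\Psi_{j,x-d_{ij}}}{\Psi_{j,x+d_{ij}-kd_i}})].
\end{multline}
Here $d_{ij}=\frac12(\alpha_i,\alpha_j)$, $d_i=d_{ii}\in\{1,2,3\}$, and $\CM_{k,x}^{(i)}$ is the irreducible module of Equation \eqref{def: M}.

Our Theorem \ref{thm: main} proves \eqref{equ: TQ} whenever $kd_i\notin\BZ$. This contains the range $k\notin\frac12\BZ$ except when $i$ is the long node of $G_2$ and $k\in\frac13\BZ\setminus\BZ$. For those values the statement of \cite{Z} needs a correction: the identity is true if $k<-3$ and {\it false} if $k>-3$ (Remark \ref{rem: counter} and Proposition \ref{prop: G2}). Thus we prove Zhang's theorem in every case in which it holds.

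\medskip

The proof in \cite{Z} starts from the theorems of Nakajima and Hernandez on q-characters of KR modules \cite{Nak,H}, carried over to Yangians by the functor of \cite{GTL}. It continues with the right-negative monomials of \cite{FM}, an exact sequence extending the T-system, and an analysis of Demazure-like modules. A shorter proof can be assembled from later work of Hernandez--Zhang \cite[\S\S 3--5]{HZ}, by tensoring a two-dimensional module over a shifted Yangian with negative prefundamental modules. That route, the shortest we know of in the literature, depends on the shifted coproducts of \cite{FKPRW}, on estimates for them, and on cyclicity theorems for prefundamental modules. Shuffle algebras \cite{Ne} and R-matrices \cite{KLLPW} have more recently given related results on q-characters and on generic irreducibility.

None of this machinery is needed here. Theorem \ref{thm: main} is proved inside the ordinary Yangian, with no distinction of types and no result about finite-dimensional modules. We quote only the existence of highest $\ell$-weight modules and Knight's basic Theorem \ref{thm: Knight}. The argument has three parts.
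\begin{itemize}
\item A tensor product is irreducible if the zeros of each highest $\ell$-weight do not occur in the q-characters of the other factors (Theorem \ref{thm: irreducible}).
\item If some variables are set to zero, the normalized q-character of $\CM_{k,x}^{(i)}$ has just two terms. This is a computation with two vectors (Lemma \ref{lem: two terms}).
\item Exchanging denominators gives two factorizations of one $\ell$-weight. They relate $\CM_{k,x}^{(i)}$ to $\CM_{k',x}^{(i)}$ for a generic $k'$, and discarding the variables attached to $k'$ leaves exactly \eqref{equ: TQ}.
\end{itemize}

\medskip

Several ingredients have precedents. For finite-dimensional modules, Theorem \ref{thm: irreducible} is due to Gautam--Wendlandt \cite[\S 7]{GW}, whose proof uses Chari's braid group argument. Our proof follows instead the idea behind the cyclicity theorem of \cite[\S 4]{HZ}: multiply a current by a polynomial so that one term of its coproduct drops out. Lemma \ref{lem: polar} combines \cite[Proposition 3.6]{GTL} with the Yangian form of \cite[Proposition 3.8]{MY}, and Proposition \ref{prop: support} has a counterpart for quantum loop algebras in \cite{Ne}. The two vectors of Lemma \ref{lem: two terms} mirror the two-dimensional module of \cite{HZ}. For $k\in6\BZ_{>0}$ that lemma is \cite[Corollary 18]{Z}, the main technical step of the original proof. Comparing sub-quotients and separating cosets of spectral parameters are also devices of \cite{Z}. What we add is the direct proofs, the exchange of denominators, and the analysis of $G_2$.

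Section \ref{sec: pre} sets up category $\BGG$ and relates q-characters to poles of currents. Section \ref{sec: KR} treats the limit of KR modules and the irreducibility criterion. Section \ref{sec: asym} proves the three-term identities. The appendix, on which nothing else depends, settles the remaining values of $k$ in type $G_2$.

\section{Preliminaries} \label{sec: pre}

We take $\hbar=1$. Nothing is lost, since rescaling $u$ identifies the Hopf algebra $Y_\hbar(\Glie)$ with $Y:=Y_1(\Glie)$ and the ratio $\frac{u+a\hbar}{u+b\hbar}$ with $\frac{u+a}{u+b}$. Let $(\alpha_i)_{i\in I}$ be the simple roots, put $d_{ij}:=\frac12(\alpha_i,\alpha_j)$, and scale the form so that the $d_i:=d_{ii}$ are coprime positive integers. Then $2d_{ij}=d_ic_{ij}\in\BZ$.

For a vector-valued power series $X(u)$ in $u^{-1}$ and a polynomial $f\in\BC[z]$, let $X[f]$ be the coefficient of $u^{-1}$ in $f(u)X(u)$. A non-zero polynomial $s$ {\it clears} $X(u)$ if $s(u)X(u)$ is a polynomial, or equivalently if $X[sf]=0$ for all $f$. In this case $X(u)$ is rational, and $X[f]$ is the sum of the residues of $f(u)X(u)$ in $\BC$. It depends only on $f$ modulo $s$.

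The algebra $Y$ is generated by the coefficients of the series
$$x_i^{\pm}(u)=\sum_{n\geq0}x_{i,n}^{\pm}u^{-n-1},\qquad \xi_i(u)=1+\sum_{n\geq0}\xi_{i,n}u^{-n-1}\qquad (i\in I).$$
Drinfeld's relations \cite{Dr} read as follows, for $i,j\in I$ and $f,g\in\BC[z]$:
\begin{gather}
[\xi_i[f],\xi_j[g]]=0,\qquad [x_i^+[f],x_j^-[g]]=\delta_{ij}\,\xi_i[fg], \label{rel: 1}\\
\xi_i(u)\,x_j^{\pm}[f]=x_j^{\pm}\Big[\frac{u-z\pm d_{ij}}{u-z\mp d_{ij}}\,f\Big]\,\xi_i(u), \label{rel: 2}\\
[x_i^{\pm}[zf],x_j^{\pm}[g]]-[x_i^{\pm}[f],x_j^{\pm}[zg]]=\pm d_{ij}\big(x_i^{\pm}[f]x_j^{\pm}[g]+x_j^{\pm}[g]x_i^{\pm}[f]\big), \label{rel: 3}\\
(\mathrm{ad}\,x_i^{\pm}[f])^{1-c_{ij}}\,x_j^{\pm}[g]=0\quad\text{for } i\neq j. \label{rel: 4}
\end{gather}
The fraction in \eqref{rel: 2} is expanded in $\BC[z][[u^{-1}]]$; substituting $f=(u-z\mp d_{ij})z^n$ returns the customary form. In \cite{Z} only the case $f=1$ of \eqref{rel: 4} is imposed, which defines the same algebra \cite[Lemma 1.9]{Le}. We grade $Y$ by $\deg x_{i,n}^{\pm}=\pm1$ and $\deg\xi_{i,n}=0$.

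A module lies in {\it category} $\BGG$ if it is a direct sum of finite-dimensional weight spaces for the $\xi_{i,0}$, and its weights lie in finitely many cones $\lambda-\sum_i\BZ_{\geq0}\alpha_i$. An {\it $\ell$-weight} is an element $\Be=(\Be_i(u))_{i\in I}$ of the group $(1+u^{-1}\BC[[u^{-1}]])^I$. A module $V$ in $\BGG$ is the direct sum of the joint generalized eigenspaces $V_\Be$ of the $\xi_i(u)$, and its {\it q-character} is the formal sum $\qc(V):=\sum_\Be\dim(V_\Be)\,\Be$. Let $K_0(\BGG)$ be the Grothendieck ring, completed as in \cite[\S 1]{Z} to allow modules of infinite length.

\begin{theorem}\cite{Kn} \label{thm: Knight}
Modulo series with coefficients in $Y_{<0}\otimes Y_{>0}$, the coproduct satisfies $\Delta(\xi_i(u))\equiv\xi_i(u)\otimes\xi_i(u)$ and
\begin{align*}
\Delta(x_i^+(u))&\equiv x_i^+(u)\otimes1+\xi_i(u)\otimes x_i^+(u),\\
\Delta(x_i^-(u))&\equiv 1\otimes x_i^-(u)+x_i^-(u)\otimes\xi_i(u).
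\end{align*}
The map $\qc$ is an injective ring homomorphism on $K_0(\BGG)$.
\end{theorem}
See also \cite[\S 2.3 and Theorem 3.14]{HZ} for this formulation.

Call a vector {\it singular} if all the $x_i^+(u)$ kill it. Each $\ell$-weight $\Bd$ determines an irreducible module $L=L(\Bd)$, generated by a singular vector $\omega$ with $\xi_i(u)\omega=\Bd_i(u)\omega$. It is graded by {\it depth}: $L=\bigoplus_{n\geq0}L_n$, where $L_0=\BC\omega$ and $L_{n+1}=\sum_{j,f}x_j^-[f]L_n$. By irreducibility, its singular vectors are the multiples of $\omega$.

We refer to the elements of $I\times\BC$ as {\it points}. For a point $(j,a)$, let $\Psi_{j,a}$ be the $I$-tuple with $u+a$ in position $j$ and $1$ elsewhere, and put
$$A_{j,a}:=\prod_{l\in I}\frac{\Psi_{l,a+d_{jl}}}{\Psi_{l,a-d_{jl}}}.$$
The $A_{j,a}$ are multiplicatively independent, because $\det(d_{jl})\neq0$ forces $\det(q^{d_{jl}}-q^{-d_{jl}})\neq0$ in the group ring $\BZ[q^{\BC}]$, an integral domain. A monomial in the $A_{l,b}^{-1}$ {\it involves} $(j,a)$ if it is divisible by $A_{j,a}^{-1}$. The {\it support} of a power series in these variables is the set of points involved in its monomials.

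Let $\CR$ be the group of $\ell$-weights with rational components. A point $(j,a)$ is a {\it zero} (a {\it pole}) of $\Bd\in\CR$ if $u+a$ divides the numerator (the denominator) of $\Bd_j(u)$ in lowest terms.

Finally, two points are {\it linked} if they are equivalent under the equivalence relation generated by $(j,a)\sim(l,a+d_{jl})$ for $d_{jl}\neq0$. The classes are countable. Since $d_j$ and $2d_{jl}$ are integers, and a closed walk in a tree uses each edge an even number of times,
\begin{equation} \label{equ: linked}
(j,a)\ \text{linked to}\ (j,b)\quad\Longrightarrow\quad a-b\in\BZ.
\end{equation}

\begin{lem} \label{lem: polar}
Let $V$ be in $\BGG$ and $v\in V_\Be$. Then $x_j^{\pm}(u)v$ is rational, and the coefficients of its polar part at $u=-a$ lie in $V_{\Be A_{j,a}^{\pm1}}$.
\end{lem}
\begin{proof}
The polynomials $f$ with $x_j^{\pm}[f]V_\Be=0$ form a subspace of finite codimension. By \eqref{rel: 2} with $i=j$, it is stable under multiplication by $\pm2d_j(z\pm d_j)$, the coefficient of $u^{-2}$ in the fraction. So it is a non-zero ideal $(s)$, and $s$ clears $x_j^{\pm}(u)v$. Again by \eqref{rel: 2}, the map
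$$\BC[z]/(s)\otimes V_\Be\longrightarrow V,\qquad f\otimes v\mapsto x_j^{\pm}[f]v,$$
intertwines $\frac{u-z\pm d_{ij}}{u-z\mp d_{ij}}\otimes\xi_i(u)$ with $\xi_i(u)$. The coefficients of the polar part at $-a$ come from the summand of $\BC[z]/(s)$ on which $z+a$ is nilpotent. On that summand the only eigenvalue of the fraction is the $i$-th component of $A_{j,a}^{\pm1}$.
\end{proof}

\begin{lem} \label{lem: clear}
Let $v\in L(\Bd)$. A polynomial $s$ which clears $\xi_j(u)v$ and all the $x_j^-(u)x_l^+[g]v$ also clears $x_j^-(u)v$. In particular, for $\Bd\in\CR$ the denominator of $\Bd_j(u)$ clears $x_j^-(u)\omega$.
\end{lem}
\begin{proof}
By \eqref{rel: 1}, $x_l^+[g]x_j^-[sf]v=x_j^-[sf]x_l^+[g]v+\delta_{jl}\xi_j[sfg]v=0$. So $x_j^-[sf]v$ is singular. Having no component of depth zero, it vanishes.
\end{proof}

\begin{prop} \label{prop: support}
Let $\Bd\in\CR$. Then $L(\Bd)$ is in $\BGG$, and its normalized q-character
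$$\chi(\Bd):=\Bd^{-1}\qc(L(\Bd))$$
is a power series in the $A_{j,a}^{-1}$ with constant term $1$. Moreover:
\begin{itemize}
\item[(a)] every non-constant monomial of $\chi(\Bd)$ involves a pole of $\Bd$;
\item[(b)] every point in the support of $\chi(\Bd)$ is linked to a pole of $\Bd$.
\end{itemize}
\end{prop}
\begin{proof}
Call a polynomial {\it $j$-admissible} if it is a product of factors $u+a$ with $(j,a)$ linked to a pole of $\Bd$. We show by induction on $n$ that $L_n$ is finite-dimensional, and that for each $j$ some $j$-admissible $s_j$ clears $\xi_j(u)$ on $L_n$ and $x_j^-(u)$ on $L_{n-1}$. This is obvious for $n=0$, with $L_{-1}=0$.

Assume it for $n$. By Lemma \ref{lem: clear}, $s_j$ clears $x_j^-(u)$ on $L_n$, so $L_{n+1}$ is finite-dimensional. Modulo $s_j(z)$, the series $\frac{s_j(u+d_{ij})}{u+d_{ij}-z}$ is congruent to the polynomial $\frac{s_j(u+d_{ij})-s_j(z)}{u+d_{ij}-z}$. Hence, by \eqref{rel: 2}, the $i$-admissible polynomial
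$$s_i(u)\prod_{j:\,d_{ij}\neq0}s_j(u+d_{ij})$$
clears $\xi_i(u)$ on $L_{n+1}$. This completes the induction, and $L(\Bd)$ is in $\BGG$.

By a {\it move at $(j,a)$} we mean the passage from a vector $v$ to a non-zero coefficient of the polar part of $x_j^-(u)v$ at $-a$. As $x_j^-(u)v$ is the sum of its polar parts, $L(\Bd)$ is spanned by the vectors reached from $\omega$ by sequences of moves. A move at $(j,a)$ multiplies the $\ell$-weight by $A_{j,a}^{-1}$, by Lemma \ref{lem: polar}. The first move is at a pole of $\Bd$ by Lemma \ref{lem: clear}, and every move is at a point linked to a pole by the induction above.
\end{proof}

\section{Kirillov--Reshetikhin modules and tensor products} \label{sec: KR}

In this section we compare $\chi(\Bd\Be)$ with $\chi(\Bd)\chi(\Be)$ for $\Bd,\Be\in\CR$. Write $V=L(\Bd)$ and $W=L(\Be)$, with generating singular vectors $v_0$ and $w_0$. Since $Y_{>0}w_0=0$, Theorem \ref{thm: Knight} gives, for $v\in V$,
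\begin{equation} \label{equ: top}
\begin{aligned}
\xi_j(u)(v\otimes w_0)&=\Be_j(u)\,\xi_j(u)v\otimes w_0,\\
x_j^+(u)(v\otimes w_0)&=x_j^+(u)v\otimes w_0,\\
x_j^-(u)(v\otimes w_0)&=\Be_j(u)\,x_j^-(u)v\otimes w_0+v\otimes x_j^-(u)w_0.
\end{aligned}
\end{equation}
Taking $v=v_0$ shows that $L(\Bd\Be)$ is a sub-quotient of $V\otimes W$. Therefore
\begin{equation} \label{equ: inequality}
\chi(\Bd\Be)\leq\chi(\Bd)\chi(\Be)
\end{equation}
coefficient by coefficient, with equality exactly when $V\otimes W$ is irreducible.

The KR modules are $W_{n,b}^{(j)}:=L(\frac{\Psi_{j,b+nd_j}}{\Psi_{j,b}})$ for $n\in\BZ_{\geq0}$. The convergence of their normalized q-characters, known from \cite{Nak,H}, already follows from \eqref{equ: inequality}.

\begin{prop} \label{prop: limit}
As $n\to\infty$, the normalized q-character of $W_{n,b}^{(j)}$ converges coefficientwise to a series $\chi_{j,b}$. For all $y\in\BC$ we have $\chi(\frac{\Psi_{j,y}}{\Psi_{j,b}})\leq\chi_{j,b}$, with equality if $(j,y)$ is not linked to $(j,b)$.
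\end{prop}
\begin{proof}
Fix a monomial $\Bn$, and let $\mu(y)$ be its coefficient in $\chi(\frac{\Psi_{j,y}}{\Psi_{j,b}})$. We have
$$\chi(\tfrac{\Psi_{j,y'}}{\Psi_{j,b}})\leq\chi(\tfrac{\Psi_{j,y}}{\Psi_{j,b}})\,\chi(\tfrac{\Psi_{j,y'}}{\Psi_{j,y}}),$$
and all non-constant monomials of the last factor involve $(j,y)$. So if $\Bn$ does not involve $(j,y)$, then $\mu(y')\leq\mu(y)$ for all $y'$; that is, $\mu$ attains its maximum at $y$. This applies to $y=b+nd_j$ for large $n$. Unless $\mu$ is identically zero, it also applies whenever $(j,y)$ is not linked to $(j,b)$, by Proposition \ref{prop: support} (b).
\end{proof}

In particular, every non-constant monomial of $\chi_{j,b}$ involves $(j,b)$, and every point in its support is linked to $(j,b)$.

\begin{theorem} \label{thm: irreducible}
Let $\Bd^1,\dots,\Bd^N\in\CR$. Suppose that for $p\neq p'$ no zero of $\Bd^p$ lies in the support of $\chi(\Bd^{p'})$. Then $\chi(\Bd^1\cdots\Bd^N)=\chi(\Bd^1)\cdots\chi(\Bd^N)$.
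\end{theorem}
\begin{proof}
A zero of a product is a zero of a factor, so by induction we may assume that there are two factors $\Bd$ and $\Be$. We must show that $V\otimes W$ is irreducible.

By Lemma \ref{lem: polar}, if $x_j^{\pm}(u)v$ has a pole at $-a$ for some $v\in V$, then $(j,a)$ is in the support of $\chi(\Bd)$. So the numerator $r$ of $\Be_j(u)$ is invertible modulo the denominator of $x_j^{\pm}(u)v$, and
\begin{equation} \label{equ: coprime}
\{x_j^{\pm}[rf]v \mid f\in\BC[z]\}=\{x_j^{\pm}[f]v \mid f\in\BC[z]\}.
\end{equation}
The same holds for vectors of $W$ and the numerator of $\Bd_j(u)$.

{\bf Step 1: the vector $v_0\otimes w_0$ generates $V\otimes W$.}
Let $U$ be the submodule it generates, and write $\Be_j=r/s$ in lowest terms. Since $s$ clears $x_j^-(u)w_0$, Equation \eqref{equ: top} gives
$$x_j^-[sf](v\otimes w_0)=x_j^-[rf]v\otimes w_0.$$
By \eqref{equ: coprime}, the space of those $v$ with $v\otimes w_0\in U$ is stable under all the $x_j^-[f]$. Hence $V\otimes W_0\subseteq U$. For $w\in W_n$, Theorem \ref{thm: Knight} gives $x_j^-[f](v\otimes w)\equiv v\otimes x_j^-[f]w$ modulo $V\otimes W_{\leq n}$. By induction, $V\otimes W_n\subseteq U$ for all $n$.

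{\bf Step 2: every non-zero submodule contains $v_0\otimes w_0$.}
A submodule is graded by total depth, and a non-zero homogeneous vector $\eta$ of least depth $n$ in it is singular. We show that $n=0$. Write $\eta=\sum_p\eta_p$ with $\eta_p\in V_p\otimes W_{n-p}$, and take the least $p$ with $\eta_p\neq0$. The component of $x_j^+(u)\eta$ in $V_{p-1}\otimes W$ is $(x_j^+(u)\otimes1)\eta_p$. It vanishes for all $j$, so $p=0$ and $\eta_0=v_0\otimes w$ with $0\neq w\in W_n$.

Now write $\Bd_j=r/s$ in lowest terms. The component of $x_j^+[sf]\eta$ in $V_0\otimes W$ is
$$(x_j^+[sf]\otimes1)\eta_1+v_0\otimes x_j^+[rf]w=0.$$
The first term is zero because $x_j^+[sf]x_l^-[g]v_0=\delta_{jl}\xi_j[sfg]v_0=0$. Thus $x_j^+[rf]w=0$ for all $f$. By \eqref{equ: coprime} for $W$, the vector $w$ is singular, so $n=0$.
\end{proof}

\section{Asymptotic representations} \label{sec: asym}

We first identify the classes of the asymptotic modules and then prove \eqref{equ: TQ}.

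\subsection{Asymptotic modules.}
In \cite[Definition 16]{Z}, the module $\SL(\frac{\Psi_{j,y}}{\Psi_{j,b}})$ is built on the union of a chain of vector spaces $W_{0,b}^{(j)}\subset W_{1,b}^{(j)}\subset\cdots$. By construction, $(\xi_l(u))_{l\in I}$ acts on the subspace $W_{n,b}^{(j)}$ by its original action multiplied by $\Psi_{j,y}/\Psi_{j,b+nd_j}$. In other words,
\begin{equation} \label{equ: asym}
\qc(\SL(\tfrac{\Psi_{j,y}}{\Psi_{j,b}}))=\tfrac{\Psi_{j,y}}{\Psi_{j,b}}\,\chi_{j,b}.
\end{equation}
This determines its class, and only classes enter \eqref{equ: TQ}. So that not even the existence of these classes rests on \cite{Z}, we realize them directly. The construction is the ordinary Yangian version of tensoring with a one-dimensional prefundamental module, as in \cite[Appendix A]{Z2}.

\begin{prop} \label{prop: existence}
For all $(j,b,y)\in I\times\BC^2$, the right-hand side of \eqref{equ: asym} is the q-character of a module in $\BGG$.
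\end{prop}
\begin{proof}
Choose $(j,c)$ not linked to $(j,b)$. Put $L:=L(\frac{\Psi_{j,c}}{\Psi_{j,b}})$, $\rho(u):=\frac{u+y}{u+c}$ and $\tilde\xi_j(u):=\rho(u)\xi_j(u)$. The series $\tilde\xi_j(u)$ satisfies \eqref{rel: 2} and acts on $\omega$ by $\frac{u+y}{u+b}$. By the induction in Proposition \ref{prop: support}, on each $L_{\leq n}$ a single $j$-admissible polynomial $s$ clears $x_j^-(u)$, $\xi_j(u)$ and $\tilde\xi_j(u)$. Since $z+c$ is invertible modulo $s$, the operators $x_j^-[\rho f]$ and $\xi_j[\rho f]$ are well defined on $L$, and $\xi_j[\rho f]=\tilde\xi_j[f]$. Replacing $x_j^-[f]$ by $x_j^-[\rho f]$ and $\xi_j(u)$ by $\tilde\xi_j(u)$, and keeping the other generators, therefore preserves \eqref{rel: 1}--\eqref{rel: 4}. This multiplies every $\ell$-weight by $\Psi_{j,y}/\Psi_{j,c}$, and Proposition \ref{prop: limit} concludes.
\end{proof}

\subsection{Three-term identities.}
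Fix $(i,k,x)\in I\times\BC^2$. Let $J:=\{j\in I\mid c_{ij}<0\}$ and $b_j:=x+d_{ij}-kd_i$ for $j\in J$. Set
\begin{equation} \label{def: M}
\Bm:=\frac{\Psi_{i,x+d_i}}{\Psi_{i,x}}\prod_{j\in J}\frac{\Psi_{j,x+d_{ij}}}{\Psi_{j,b_j}},\qquad \CM_{k,x}^{(i)}:=L(\Bm).
\end{equation}
By the definition of $A_{i,x}$,
\begin{equation} \label{equ: second}
\Bm A_{i,x}^{-1}=\frac{\Psi_{i,x-d_i}}{\Psi_{i,x}}\prod_{j\in J}\frac{\Psi_{j,x-d_{ij}}}{\Psi_{j,b_j}}.
\end{equation}
Apply $\qc$ to \eqref{equ: TQ}, use \eqref{equ: asym}, and cancel the invertible factor $\Bm\frac{\Psi_{i,x}}{\Psi_{i,y}}\chi_{i,y}$. For every $y$, this shows that \eqref{equ: TQ} is equivalent to
\begin{equation} \label{equ: character}
\chi(\Bm)=(1+A_{i,x}^{-1})\prod_{j\in J}\chi_{j,b_j}.
\end{equation}

\begin{lem} \label{lem: two terms}
For every $k\in\BC$, setting $A_{j,b_j}^{-1}=0$ for all $j\in J$ turns $\chi(\Bm)$ into $1+A_{i,x}^{-1}$.
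\end{lem}
\begin{proof}
Let $v:=x_{i,0}^-\omega\in L(\Bm)$. Since $\Bm_i(u)=1+\frac{d_i}{u+x}$, Lemma \ref{lem: clear} and \eqref{rel: 1} give
$$x_i^-[f]\omega=f(-x)v,\qquad x_l^+[g]v=\delta_{il}\,d_i\,g(-x)\omega.$$
So $v$ is non-zero and spans its weight space. It is therefore an eigenvector of the $\xi_l(u)$, with $\ell$-weight \eqref{equ: second} by Lemma \ref{lem: polar}. In particular $\xi_i(u)v=(1-\frac{d_i}{u+x})v$, whence
$$x_l^+[g]x_i^-[f]v=\delta_{il}\big(d_i\,g(-x)f(-x)v+\xi_i[fg]v\big)=0.$$
Thus $x_i^-(u)v=0$.

For $j\neq i$, let $s_j:=u+b_j$ if $j\in J$ and $s_j:=1$ otherwise. By \eqref{def: M} and \eqref{equ: second}, $s_j$ clears $\xi_j(u)\omega$ and $\xi_j(u)v$. By Lemma \ref{lem: clear} it clears $x_j^-(u)\omega$, and then $x_j^-(u)v$. So, apart from the move from $\omega$ to $v$, every move starting from $\omega$ or $v$ is at some $(j,b_j)$. The sequences of moves from $\omega$ which avoid these points reach only $\omega$ and $v$.
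\end{proof}

\begin{theorem} \label{thm: main}
Let $(i,k,x,y)\in I\times\BC^3$. Equation \eqref{equ: TQ} holds in $K_0(\BGG)$ if $kd_i\notin\BZ$. More generally, it holds under the following condition:
\begin{itemize}
\item[(H)] no point $(l,x+d_{il})$ with $l\in J\cup\{i\}$ lies in the support of $\prod_{j\in J}\chi_{j,b_j}$.
\end{itemize}
\end{theorem}
\begin{proof}
The points $(l,x+d_{il})$ are linked to $(i,x)$, and the points $(j,b_j)$ are linked to $(i,x-kd_i)$. By \eqref{equ: linked}, the condition $kd_i\notin\BZ$ implies (H).

Assume (H). Choose $k'\in\BC$ such that $(i,x-k'd_i)$ is linked neither to $(i,x)$ nor to $(i,x-kd_i)$. Then choose $c\in\BC$ such that no $(j,c)$ is linked to any of these three points. Define $b_j'$ and $\Bm'$ like $b_j$ and $\Bm$, with $k'$ in place of $k$. Exchanging denominators, we have
\begin{equation} \label{equ: exchange}
\Bm\prod_{j\in J}\frac{\Psi_{j,c}}{\Psi_{j,b_j'}}=\Bm'\prod_{j\in J}\frac{\Psi_{j,c}}{\Psi_{j,b_j}}.
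\end{equation}
By Proposition \ref{prop: limit}, the fractions have normalized q-characters $\chi_{j,b'_j}$ and $\chi_{j,b_j}$.

Theorem \ref{thm: irreducible} applies to both sides of \eqref{equ: exchange}. Indeed, the zeros $(j,c)$ lie in none of the supports, by Proposition \ref{prop: support} (b). The zeros of $\Bm$ and $\Bm'$ are among the points $(l,x+d_{il})$. These avoid the supports of the $\chi_{j,b_j'}$ by the choice of $k'$, and those of the $\chi_{j,b_j}$ by (H). Hence
$$\chi(\Bm)\prod_{j\in J}\chi_{j,b_j'}=\chi(\Bm')\prod_{j\in J}\chi_{j,b_j}.$$
Now set $A_{j,b_j'}^{-1}=0$ for all $j\in J$. By the choice of $k'$, these variables occur neither in $\chi(\Bm)$ nor in the $\chi_{j,b_j}$. Each $\chi_{j,b_j'}$ becomes $1$, and $\chi(\Bm')$ becomes $1+A_{i,x}^{-1}$ by Lemma \ref{lem: two terms}. What remains is \eqref{equ: character}.
\end{proof}

\begin{rem} \label{rem: counter}
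If $d_i\leq2$, then $k\notin\frac12\BZ$ implies $kd_i\notin\BZ$. If $d_i=3$ it does not, and \eqref{equ: TQ} can fail. Take $k=\frac13$ and let $j$ be the short node of $G_2$. Then
$$\Bm=\frac{\Psi_{i,x+3}}{\Psi_{i,x}}\,\frac{\Psi_{j,x-3/2}}{\Psi_{j,x-5/2}}$$
is the product of the highest $\ell$-weights of $W_{1,x}^{(i)}$ and $W^{(j)}_{1,x-5/2}$, so $L(\Bm)$ is finite-dimensional \cite{Dr}. But the right-hand side of \eqref{equ: character} has infinitely many terms, as the dimensions of the KR modules are unbounded. The proof in \cite{Z} uses that $x+\frac12\BZ$ and $x-kd_i+\frac12\BZ$ are disjoint, which requires $kd_i\notin\frac12\BZ$.
\end{rem}

\appendix
\section{Three-term relations at the long node of $G_2$}

We decide \eqref{equ: TQ} for the values of $k$ with $k\notin\frac12\BZ$ and $kd_i\in\BZ$. The negative cases use a partial converse to Theorem \ref{thm: irreducible}.

\begin{lem} \label{lem: converse}
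Let $\Bd,\Be\in\CR$ and suppose that $L(\Bd)\otimes L(\Be)$ is irreducible. Then every monomial of $\chi(\Bd)$ which involves a zero of $\Be$ also involves a pole of $\Be$.
\end{lem}
\begin{proof}
The algebra $Y$ has an anti-automorphism which fixes the $\xi_l(u)$ and swaps $x_l^+(u)$ with $x_l^-(u)$. So an irreducible module $S$ in $\BGG$ carries a non-degenerate contravariant form, for which distinct $\ell$-weight spaces are orthogonal. By Lemma \ref{lem: polar}, the order of the pole at $-a$ of $x_l^-(u)$ on $S_\Bf$ therefore equals that of $x_l^+(u)$ on $S_{\Bf A_{l,a}^{-1}}$.

Keep the notation of Section \ref{sec: KR}, and suppose that a monomial of $\chi(\Bd)$ involves a zero $(l,a)$ of $\Be$ but no pole of $\Be$. A sequence of moves producing this monomial contains a move at $(l,a)$, say from $V_\Bf$ to $V_{\Bf'}$. Let $N\geq1$ be the common order of the pole at $-a$ of $x_l^-(u)$ on $V_\Bf$ and of $x_l^+(u)$ on $V_{\Bf'}$.

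Put $S:=V\otimes W$. By \eqref{equ: top} we have $V_\Bf\otimes w_0\subseteq S_{\Bf\Be}$. The dimensions agree by Proposition \ref{prop: support} (a), because $\Bd^{-1}\Bf$ involves no pole of $\Be$. So $S_{\Bf\Be}=V_\Bf\otimes w_0$, and likewise for $\Bf'$. Now $\Be_l(-a)=0$, and $x_l^-(u)w_0$ is regular at $-a$. By \eqref{equ: top}, the order at $-a$ is $N$ for $x_l^+(u)$ on $S_{\Bf'\Be}$, and less than $N$ for $x_l^-(u)$ on $S_{\Bf\Be}$. Hence $S$ is reducible.
\end{proof}

\begin{prop} \label{prop: G2}
Let $\Glie$ be of type $G_2$, $d_i=3$ and $k\in\frac13\BZ\setminus\BZ$. Then Equation \eqref{equ: TQ} holds if and only if $k<-3$.
\end{prop}
\begin{proof}
Let $j$ be the short node and $t:=3k$, an integer prime to $3$. After a translation of $u$ we may assume $b_j=0$, that is, $x=t+\frac32$. The points in (H) are $(j,t)$ and $(i,t+\frac92)$.

{\bf Step 1: bounds for $\chi_{j,0}$.}
The module $W_{1,p}^{(j)}$ restricts to the irreducible seven-dimensional $\Glie$-module \cite{CP2}. Its weights form a chain, and applying the $\mathfrak{sl}_2$ formulas of \cite[Proposition 2.6]{CP1} to each root string in turn gives its normalized q-character $\sum_{m=0}^6\Bn_{m,p}$. Here $\Bn_{m,p}$ is the product of the first $m$ terms of the list
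$$A_{j,p}^{-1},\quad A_{i,p-3/2}^{-1},\quad A_{j,p-3}^{-1},\quad A_{j,p-2}^{-1},\quad A_{i,p-7/2}^{-1},\quad A_{j,p-5}^{-1}.$$
The KR module $W_{n,0}^{(j)}$ is a sub-quotient of $\bigotimes_{p=0}^{n-1}W_{1,p}^{(j)}$. So the support of $\chi_{j,0}$ contains $(j,a)$ only if $a\geq-5$, and $(i,a)$ only if $a\geq-\frac72$. If $t<-9$, then (H) holds, and so does \eqref{equ: TQ}.

For $m\neq3$, the monomial $\Bn_{m,0}\Bn_{m,1}\cdots\Bn_{m,n-1}$ corresponds to a weight equal to $n$ times a short root. This weight has multiplicity one in the tensor product, and it occurs in $W_{n,0}^{(j)}$ by Weyl group symmetry. By Proposition \ref{prop: limit}, the monomial occurs in $\chi_{j,0}$.

{\bf Step 2: failure for $t>-9$.}
Suppose that \eqref{equ: character} holds for $k$. Choose $k'$ and $c$ as in the proof of Theorem \ref{thm: main}. Then \eqref{equ: character} also holds for $k'$, which satisfies (H). Theorem \ref{thm: irreducible} still applies to the left-hand side of \eqref{equ: exchange}, so
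$$\chi(\Bm'\tfrac{\Psi_{j,c}}{\Psi_{j,0}})=\chi(\Bm)\chi_{j,b_j'}=\chi(\Bm')\chi_{j,0}.$$
Thus $L(\frac{\Psi_{j,c}}{\Psi_{j,0}})\otimes L(\Bm')$ is irreducible. The pole $(j,b_j')$ of $\Bm'$ is not in the support of $\chi_{j,0}$. By Lemma \ref{lem: converse}, every monomial of $\chi_{j,0}$ involving $(j,t)$ or $(i,t+\frac92)$ must involve $(i,t+\frac32)$. The following monomials $\Bn_{m,0}\cdots\Bn_{m,n-1}$ from Step 1 contradict this.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
t & (m,n) & \text{zero involved} & \text{all $a$ with $(i,a)$ involved}\\
\hline
-8,\ -7 & (5,2) & (i,t+\frac92) & -\frac72,\ -\frac52,\ -\frac32,\ -\frac12\\
\hline
-5,\ -4 & (2,3) & (i,t+\frac92) & -\frac32,\ -\frac12,\ \frac12\\
\hline
t\geq-2 & (4,t+3) & (j,t) & -\frac32,\ \dots,\ t+\frac12\\
\hline
\end{array}
$$
The table covers every $t>-9$ prime to $3$.
\end{proof}

\end{document}
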